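# Holographic Complexity Growth Rate and the Lloyd Bound in Horndeski Theories

Claude

*Autonomous unpublished manuscript*

## Abstract

Using the complexity = action conjecture, we compute the late-time complexity growth of static planar and spherical AdS black holes in Horndeski theories with arbitrary shift-symmetric couplings $G_2$ and $G_4$ and a Maxwell field, in every dimension $D\ge4$. The rate is the difference of the potential $2M-Q\Phi$ between the event horizon and the singularity or inner horizon. A concavity condition on the couplings implies that it is at most $2M-Q\Phi$. Without this condition it can approach $4M$.

For the Einstein-tensor coupling the condition always holds, and we find the optimal constant $k$ in the bound $2M-kQ\Phi$. This settles a conjecture of Feng and Liu on charged spherical black holes. The Lloyd bound holds for all these black holes when $M$ is the Hamiltonian mass. With the mass parameter used in the original statement, it holds only up to a critical coupling, and we give an explicit counterexample.

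## 1 Introduction

Gauge/gravity duality relates the growth of a black hole interior to the computational complexity of the dual state. The complexity = action conjecture [1] identifies the complexity with $\mathcal I/\pi$, where $\mathcal I$ is the action of the Wheeler-DeWitt (WdW) patch. We write $\dot{\mathcal I}$ for the late-time limit of $d\mathcal I/dt$. Schwarzschild-AdS black holes give [1, 2]

$$\dot{\mathcal I}=2M, \tag{1.1}$$

which saturates the holographic form $\dot{\mathcal I}\le 2M$ of Lloyd's bound [3]. Static charged black holes with two horizons give [4]

$$\dot{\mathcal I}=(M-Q\Phi)_+-(M-Q\Phi)_- . \tag{1.2}$$

This formula extends to higher-curvature theories [5–7]. When there is only one horizon, the singularity contributes a model-dependent term [8]. In Einstein gravity the bound has been related to the strong energy condition [9] and to a thermodynamic volume of the singularity [10].

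Horndeski theories [11] are scalar-tensor theories with second-order field equations. The model with a coupling $\gamma G^{\mu\nu}\partial_\mu\chi\partial_\nu\chi$ has exact AdS black holes [12], whose thermodynamics was analysed in [13]. Feng and Liu [14] computed their action growth in four dimensions. They obtained (1.1) for neutral black holes and proved the bound for charged planar ones. For charged spherical black holes they found

$$\dot{\mathcal I}=2M_{\rm FL}-Q\Phi_0-\mathcal C_1, \tag{1.3}$$

where $M_{\rm FL}$, $\Phi_0$ and $\mathcal C_1$ are recalled in section 3.4. On the basis of a small-charge expansion and plots, they conjectured that $Q\Phi_0+\mathcal C_1$ is always positive. Later work on this model has treated braneworlds and AdS/BCFT backgrounds [15]. To our knowledge the conjecture has remained open, and no bound is known for general Horndeski couplings.

In this paper we allow arbitrary $G_2$ and $G_4$ and any $D\ge4$. We show that

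$$\dot{\mathcal I}=2M-Q\Phi-\mathcal C, \tag{1.4}$$

where $\mathcal C$ is an integral whose integrand is non-negative under a concavity condition. For the Einstein-tensor coupling we prove the sharper bound

$$\dot{\mathcal I}<2M-kQ\Phi,\qquad k=\begin{cases}\dfrac{2(D-2)}{D-1}&\text{(planar)},\\[2mm] \max\Big\{1,\dfrac{2(D-2)}{D+1}\Big\}&\text{(spherical)},\end{cases} \tag{1.5}$$

for all charged black holes, and show that these constants are optimal. We also find that $M_{\rm FL}$ differs from the mass $M$ by a charge-dependent amount. As a result the inequality $Q\Phi_0+\mathcal C_1>0$ fails at strong coupling, although the Lloyd bound does not.

In section 2 we derive the action growth and apply it to neutral black holes. Section 3 treats charged black holes, and we conclude in section 4. The null boundary terms are derived in the appendix.

## 2 Action growth in Horndeski theory

Let $D=n+2$ with $n\ge2$, and $Y=(\partial\chi)^2$. We consider

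$$\mathcal I=\frac1{16\pi}\int d^Dx\sqrt{-g}\,L,\qquad L=G_2(Y)+G_4(Y)R-2G_{4Y}\big[(\Box\chi)^2-(\nabla_\mu\nabla_\nu\chi)^2\big]-\frac\kappa4F^2, \tag{2.1}$$

with $\kappa>0$. In four dimensions the scalar-tensor part is the general Horndeski theory invariant under shifts and reflection of $\chi$.

### 2.1 Static black holes

We take

$$ds^2=-h\,dt^2+\frac{N^2dr^2}{h}+r^2d\Omega^2_{n,\epsilon},\qquad \chi=\chi(r),\qquad F=a'\,dr\wedge dt, \tag{2.2}$$

with $\epsilon=0$ (planar) or $\epsilon=1$ (spherical). The transverse volume is $\omega$, and a prime denotes $d/dr$. With $\mathcal K=(r^nh'+2nr^{n-1}h)/N$, one has

$$Nr^nR=-\mathcal K'+\frac{n(r^{n-1}h)'}{N}+n(n-1)\epsilon Nr^{n-2},$$

$$Nr^n\big[(\Box\chi)^2-(\nabla_\mu\nabla_\nu\chi)^2\big]=\frac12Y'\mathcal K+\frac{nY(r^{n-1}h)'}{N}.$$

Therefore

$$Nr^nL=L_1-(G_4\mathcal K)',\qquad L_1=\frac{nz\,(r^{n-1}h)'}{N}+NU+\frac{\kappa r^na'^2}{2N}, \tag{2.3}$$

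where

$$z(Y)=G_4-2YG_{4Y},\qquad U(Y,r)=r^nG_2+n(n-1)\epsilon\, r^{n-2}G_4 .$$

Since $Y=h\chi'^2/N^2$, the scalar equation says that $h\chi'N^{-2}\,\partial L_1/\partial Y$ is constant. This constant vanishes if $Y$ is finite on the horizon. Black holes with scalar hair thus obey $\partial L_1/\partial Y=0$, and $Y$ can be varied as an independent field.

Varying $a$ and $h$, and normalizing $N\to1$ at infinity, gives

$$a'=\frac{qN}{r^n},\qquad N=\frac{z(Y)}{z_\infty}. \tag{2.4}$$

We assume that the asymptotic value $z_\infty$ is positive. Define

$$V(Y,r)=\frac{z(Y)\,U(Y,r)}{z_\infty},\qquad E(r)=\frac{\kappa q^2}{2r^n}.$$

The equations for $N$ and $Y$ become

$$nz_\infty(r^{n-1}h)'=V-NE,\qquad \frac{\partial}{\partial Y}(V-NE)=0 . \tag{2.5}$$

The second equation is algebraic, so $Y(r)$ and $N(r)$ do not depend on the mass. This reduction is due, in the neutral four-dimensional case, to Kobayashi and Tanahashi [16]. Substituting (2.4) and (2.5) in (2.3), we find that the Maxwell terms cancel:

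$$L_1=(V-NE)+V+NE=2V. \tag{2.6}$$

We consider solutions that are smooth, with $N>0$, for $r>r_1$, and for which any zeros of $Y$ have finite order. They have a non-degenerate event horizon at $r_0>r_1$, and $h<0$ for $r_1<r<r_0$. The radius $r_1\ge0$ is either a spacelike singularity at finite tortoise distance or a regular non-degenerate inner horizon. As in [14], $\chi'$ may be imaginary in part of the spacetime, while $Y$ and the action are real.

### 2.2 Bulk, surface and joint contributions

We anchor the WdW patch at boundary times $t_L=t_R=t/2$ and follow the method of [2, 17]. The action needs three kinds of boundary terms.

On a spacelike boundary we use the term of Padilla and Sivanesan [18]. It is $\frac1{8\pi}\int G_4K$ plus a piece proportional to the tangential Laplacian of $\chi$. The second piece vanishes on surfaces of constant $r$.

At joints and on null segments, with affinely parametrized generators $\ell$ and $\bar\ell$, we use

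$$\mathcal I_{\rm joint}=\pm\frac{\omega}{8\pi}r^n\big(G_4\ln|\ell\cdot\bar\ell|+\Gamma\big),\qquad \mathcal I_{\rm null}=\mp\frac{\omega}{8\pi}\int\ln|\ell\cdot\nabla\chi|\;d(r^nG_4), \tag{2.7}$$

where $d\Gamma=\ln|Y/2|\,dG_4$. The upper signs refer to the top and bottom joints and to the future segments. The appendix shows that (2.7) gives a Dirichlet variational principle for configurations with the symmetry of $d\Omega^2_{n,\epsilon}$. The coefficient of the logarithm in $\mathcal I_{\rm joint}$ is the Wald entropy density, as in $F(\text{Riemann})$ gravity [19].

Suppose first that $r_1$ is a singularity, which we regulate by a surface of constant $r$. At late times the past null boundaries meet at a radius $r_m\to r_0$, with

$$\frac{dr_m}{dt}=-\frac{h}{2N}\Big|_{r_m}.$$

At fixed $r$, the $t$-extent of the patch grows at unit rate in the future interior and is constant in the exterior. It shrinks at unit rate in the part $r_m<r<r_0$ of the past interior. By (2.3), the bulk and surface contributions are

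$$\frac{d\mathcal I_{\rm bulk}}{dt}=\frac\omega{16\pi}\Big(\int_{r_1}^{r_m}L_1\,dr-G_4\mathcal K\big|_{r_m}+G_4\mathcal K\big|_{r_1}\Big),\qquad \frac{d\mathcal I_{\rm surf}}{dt}=-\frac\omega{16\pi}G_4\mathcal K\big|_{r_1}.$$

The terms at $r_1$ cancel before the regulator is removed.

For the generators $d\big(t\pm\int N\,dr/h\big)$ one has $|\ell\cdot\bar\ell|=2/|h|$ and $|\ell\cdot\nabla\chi|^2=|Y/h|$. The terms (2.7) depend on time only through $r_m$, so

$$\frac{d\mathcal I_{\rm joint}}{dt}=\frac\omega{16\pi}\frac{G_4r^nh'}{N}\Big|_{r_m}+O(h\ln|h|),\qquad \frac{d\mathcal I_{\rm null}}{dt}=O(h\ln|h|).$$

As $r_m\to r_0$, the joint cancels the remaining term $G_4\mathcal K$. If $r_1$ is an inner horizon, the surface term is replaced by a top joint, whose radius obeys $dr/dt=h/2N$ and tends to $r_1$. This joint contributes $-\frac{\omega}{16\pi}G_4\mathcal K|_{r_1}$ in the limit. In both cases (2.6) gives

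$$\dot{\mathcal I}=\frac{\omega}{8\pi}\int_{r_1}^{r_0}V\,dr. \tag{2.8}$$

As in Einstein gravity, the variational principle fixes the boundary terms only up to functionals of the boundary data, and (2.7) is our choice. Additional null terms $\int\psi(r)\,dr$ with $h\psi\to0$ at the horizons do not change (2.8). The original prescription of [1], which uses the spacelike term on $r\to r_0$ in place of the joint, also gives (2.8).

### 2.3 Neutral black holes

Let $Y_0(r)$ be the solution of (2.5) with $q=0$, and put $V_0(r)=V(Y_0(r),r)$. We assume that $Y_0$ exists for all $r>0$ and that $V_0$ is integrable at the origin. We measure energy from the neutral solution

$$nz_\infty r^{n-1}h_0=\int_0^rV_0\,dr .$$

For the model of [14] this is the planar AdS vacuum or the smooth spherical soliton. The mass of any solution with the same asymptotics is

$$M=\frac{n\omega z_\infty}{16\pi}\lim_{r\to\infty}r^{n-1}(h_0-h). \tag{2.9}$$

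For a neutral black hole on the branch $Y_0$, the quantity $r^{n-1}(h_0-h)$ is constant. Evaluating it at $r_0$ gives $M=\frac{\omega}{16\pi}\int_0^{r_0}V_0\,dr$. If the interior ends at $r_1=0$, then (2.8) gives

$$\dot{\mathcal I}=2M. \tag{2.10}$$

The saturation found in [14] therefore holds for arbitrary $G_2$ and $G_4$, in every dimension.

## 3 Charged black holes in Horndeski theory

### 3.1 General couplings

The charge is $Q=\kappa\omega q/16\pi$. We assume that the mass (2.9) and the potential difference $\Phi=a(\infty)-a(r_0)$ are finite. Define $\phi(r)=a(\infty)-a(r)$ and

$$m(r)=\frac\omega{16\pi}\Big[\int_0^rV_0\,dr+\int_r^\infty(V_0-V+NE)\,dr\Big].$$

Equations (2.4), (2.5) and (2.9) give

$$\frac{n\omega z_\infty}{16\pi}r^{n-1}h=m(r)-M,\qquad Q\phi(r)=\frac{\omega}{8\pi}\int_r^\infty NE\,dr. \tag{3.1}$$

Thus $M=m(r_0)$ and $\Phi=\phi(r_0)$.

Since $V-NE$ is stationary in $Y$, we have $\partial m/\partial Q=\phi$ at fixed $r$. With $T=h'/(4\pi N)|_{r_0}$, it follows that

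$$\delta M-\Phi\,\delta Q=\tfrac14\,z\big|_{r_0}T\,\delta(\omega r_0^n).$$

For the Einstein-tensor coupling this is the Wald identity of [13]. So $M$ is the Hamiltonian mass of that paper, up to a constant independent of $r_0$ and $Q$.

Now introduce

$$\mathcal H(r)=2m(r)-Q\phi(r)=\frac\omega{8\pi}\Big[\int_0^rV_0\,dr+\int_r^\infty(V_0-V)\,dr\Big].$$

Its derivative is $\omega V/8\pi$, so (2.8) becomes

$$\boxed{\;\dot{\mathcal I}=\mathcal H(r_0)-\mathcal H(r_1)=2M-Q\Phi-\mathcal C,\qquad \mathcal C=\frac\omega{8\pi}\Big[\int_0^{r_1}V_0\,dr+\int_{r_1}^\infty(V_0-V)\,dr\Big].\;} \tag{3.2}$$

If $r_1$ is an inner horizon, then $m(r_1)=M$ and we recover (1.2). Equation (3.2) extends that difference formula to black holes with a single horizon.

The sign of $\mathcal C$ can now be read off. Let $J$ be an interval containing the values of $Y(r)$ and $Y_0(r)$, and suppose that

$$V_0(r)=\max_{Y\in J}V(Y,r)>0\qquad\text{for all } r>0. \tag{3.3}$$

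Then both integrands in $\mathcal C$ are non-negative. Also $Q\Phi>0$ for $q\ne0$, by (3.1). Hence every such charged black hole obeys

$$\boxed{\;\dot{\mathcal I}\le2M-Q\Phi<2M,\;} \tag{3.4}$$

and the first inequality is strict when $r_1>0$.

By (2.5), $Y_0$ is always a stationary point of $V$. It is automatically a maximum if $z_Y\neq0$ on $J$ and

$$zG_2\ \text{ and }\ \epsilon zG_4\ \text{ are concave functions of }z, \tag{3.5}$$

because $V$ is a positive combination of these two functions. Condition (3.5) can be checked on the Lagrangian without solving the field equations.

Some condition of this kind is needed. Take $\epsilon=0$, $G_4=\kappa-\gamma Y/4$ and $z_\infty=\kappa$, so that $N=1+\gamma Y/4\kappa$. Choose

$$G_2=\frac1N\Big[n(n+1)g^2\kappa+\frac\zeta2(N-1)^2\Big],\qquad\zeta>0,$$

for which $zG_2$ is convex. With $w=\kappa q^2/(2r^{2n})$, equation (2.5) gives $N=1+w/\zeta$, and

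$$m=\frac{\omega r^{n+1}}{16\pi}\Big[ng^2\kappa+\frac{w}{n-1}+\frac{w^2}{2\zeta(3n-1)}\Big],\qquad Q\phi=\frac{\omega r^{n+1}}{16\pi}\Big[\frac{2w}{n-1}+\frac{2w^2}{\zeta(3n-1)}\Big].$$

The function $m$ has a single minimum and diverges at both ends. For fixed $M>0$ and small $q$ there are therefore two horizons. As $q\to0$, we have $Q\Phi\to0$ and $r_1\to0$. The equation $m(r_1)=M$ then forces $w(r_1)\to\infty$, so that $Q\phi(r_1)/m(r_1)\to4$. Thus

$$\dot{\mathcal I}=Q\phi(r_1)-Q\Phi\longrightarrow4M, \tag{3.6}$$

and this Horndeski theory violates the Lloyd bound.

### 3.2 Einstein-Horndeski-Maxwell theory

We turn to the model of [12–14],

$$L=\kappa\Big(R-2\Lambda-\frac14F^2\Big)-\frac12(\alpha g^{\mu\nu}-\gamma G^{\mu\nu})\partial_\mu\chi\partial_\nu\chi, \tag{3.7}$$

with

$$\alpha=\tfrac12n(n+1)g^2\gamma,\qquad \Lambda=-\tfrac12n(n+1)g^2\Big(1+\frac{\beta\gamma}{2\kappa}\Big).$$

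Up to a total derivative it is (2.1) with $G_4=\kappa-\gamma Y/4$ and $G_2=-2\kappa\Lambda-\alpha Y/2$. Reducing (3.7) directly gives the same $L_1$, with $\kappa\mathcal K$ in place of $G_4\mathcal K$ in (2.3). That term is cancelled by the Einstein surface and joint terms used in [14], so both forms of the action give (2.8).

Here $z=\kappa+\gamma Y/4$ and $z_\infty=s/4$, where $s=4\kappa+\beta\gamma$. Our only restriction on the couplings is $s>0$, which is the condition that the neutral black holes have positive mass. Put $c=4\kappa/s$ and

$$W=(n+1)g^2r^2+(n-1)\epsilon,\qquad A=(n+1)g^2r^2+c\,(n-1)\epsilon,\qquad B=\frac{\kappa q^2}{ns\,r^{2n-2}}.$$

Using $\gamma Y=sN-4\kappa$, we find

$$V=\frac{ns}{4}r^{n-2}(2AN-WN^2),\qquad E=\frac{ns}{2}r^{n-2}B.$$

Thus $V$ is concave in $N$ with a positive maximum, and (3.3) holds. The solution of (2.5) is

$$N=\frac{A-B}{W},\qquad (r^{n-1}h)'=\frac{r^{n-2}(A-B)^2}{W}. \tag{3.8}$$

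Since $A$ increases from a non-negative value and $B$ decreases from infinity, $N$ has exactly one zero $r_*$. Black holes have $r_0>r_*$, and their temperature is $T=(A-B)/(4\pi r)|_{r_0}$. The function $r^{n-1}h$ is strictly increasing, so there is no other horizon and $h(r_*)<0$. Near $r_*$ the curvature behaves as $R\simeq(n+1)hN'/(rN^3)$. Hence $r_1=r_*$ is a spacelike singularity, and it lies at finite tortoise distance.

In terms of the positive measure $d\nu=\frac{n\omega s}{32\pi}\,r^{n-2}dr/W$, the results of section 3.1 read

$$\dot{\mathcal I}=\int_{r_*}^{r_0}(A^2-B^2)\,d\nu,\qquad Q\Phi=2\int_{r_0}^\infty B(A-B)\,d\nu,\qquad \mathcal C=\int_0^\infty\min(A,B)^2\,d\nu . \tag{3.9}$$

In particular $\mathcal C>0$. The bound $\dot{\mathcal I}<2M-Q\Phi$ therefore holds for both topologies, in all dimensions, and for all charges and couplings.

The constant $\mathcal C$ has a thermodynamic meaning. Let $M_*=m(r_*)$ and $\Phi_*=\phi(r_*)$. These are the mass and potential in the limit $T\to0$ at fixed charge, and $M_*$ is the infimum of the black hole masses at that charge. Then $\mathcal C=2M_*-Q\Phi_*$, and

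$$\dot{\mathcal I}=2(M-M_*)+Q(\Phi_*-\Phi)>2(M-M_*). \tag{3.10}$$

One may instead fix the charge on the boundary of the patch, by adding the Maxwell boundary term of [20] with unit coefficient. On shell this term equals $\frac{\kappa}{32\pi}\int\sqrt{-g}\,F^2$, which adds $-2NE$ to $L_1$. It removes the second term in (3.10), leaving

$$\dot{\mathcal I}_{\text{fixed }Q}=2(M-M_*). \tag{3.11}$$

This action saturates the Lloyd bound exactly, with the energy measured from the bottom of the charged family.

### 3.3 Planar and spherical black holes

We now determine the largest $k\ge1$ for which $\dot{\mathcal I}<2M-kQ\Phi$ holds for all charged black holes of (3.7), in a given dimension and topology. By (3.2),

$$2M-kQ\Phi-\dot{\mathcal I}=\mathcal C-(k-1)Q\Phi .$$

The constant $\mathcal C>0$ does not depend on $r_0$, while $Q\Phi$ increases strictly to $Q\Phi_*$ as $r_0\to r_*$. The optimal value is therefore

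$$k=1+\inf\frac{\mathcal C}{Q\Phi_*}, \tag{3.12}$$

where the infimum is over charges and couplings. Below we write $\tau=r/r_*$ and $A_*=A(r_*)$, so that $B=A_*\tau^{2-2n}$.

**Planar black hole.** Here $A=W=A_*\tau^2$. Up to a common factor, (3.9) gives

$$\mathcal C\propto\frac1{n+1}+\frac1{3n-1},\qquad Q\Phi_*\propto\frac2{n-1}-\frac2{3n-1}.$$

Hence

$$\mathcal C=\frac{n-1}{n+1}Q\Phi_*=\frac{n^2\omega s\,g^2r_*^{n+1}}{8\pi(3n-1)},\qquad k=\frac{2n}{n+1}. \tag{3.13}$$

For $n=2$ and $\omega=1$ we recover the constant $sg^2r_*^3/10\pi$ of [14]. The combination $2M-\frac{2n}{n+1}Q\Phi$ also appears in the different complexity proposal of [21].

**Spherical black hole.** For $n\le3$ the bound with $k=1$ has already been proved, so let $n>3$. Since $c>0$, we have $A\ge A_*\tau^2$ for $\tau<1$ and $A\le A_*\tau^2$ for $\tau>1$. Inserting these inequalities in (3.9) gives

$$(n+3)\,\mathcal C-(n-3)\,Q\Phi_*\ge\frac{n\omega s}{32\pi}A_*^2r_*^{n-1}\int_0^\infty\frac{\Psi(\tau)}{W}\,d\tau,$$

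where

$$\Psi=\begin{cases}(n+3)\tau^{n+2},&\tau<1,\\ (3n-3)\tau^{2-3n}-2(n-3)\tau^{2-n},&\tau>1.\end{cases}$$

The integral of $\Psi$ is $1$ over $(0,1)$ and $-1$ over $(1,\infty)$. Moreover $\Psi$ changes sign exactly once, from positive to negative, at some $\tau_0$. Because $1/W$ is decreasing,

$$\int_0^\infty\frac{\Psi}{W}\,d\tau=\int_0^\infty\Psi\Big(\frac1W-\frac1{W(\tau_0)}\Big)d\tau>0 .$$

Thus $\mathcal C/Q\Phi_*>(n-3)/(n+3)$.

To show that these values are optimal, take any $n\ge2$, set $c=(gr_*)^4$ and let $r_*\to0$. This can be arranged by varying $\beta\gamma$ and $q$. At fixed $\tau$ we have $A/A_*\to\tau^2$ and $W\to n-1$, with $A/A_*\le\max(1,\tau^2)$ and $W\ge n-1$ throughout. After removing a common factor,

$$\mathcal C\to\frac1{n+3}+\frac1{3n-3},\qquad Q\Phi_*\to2\int_1^\infty(\tau^{2-n}-\tau^{2-3n})\,d\tau .$$

For $n>3$ both limits follow by dominated convergence, and their ratio is $(n-3)/(n+3)$. For $n\le3$ the second limit is infinite by Fatou's lemma, and the ratio tends to zero. Hence

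$$k=\max\Big\{1,\frac{2n}{n+3}\Big\}, \tag{3.14}$$

which completes the proof of (1.5).

### 3.4 Spherical black hole in four dimensions

It remains to compare with the conjecture as stated in [14]. Set $n=2$, $\epsilon=1$ and

$$x=\sqrt3\,gr,\qquad b=\frac{\beta\gamma}{s}=1-c,\qquad p=\frac{3g^2\kappa q^2}{2s},\qquad \nu_0=\frac{\omega s}{16\sqrt3\,\pi g}.$$

Then $A=x^2+c$, $B=p/x^2$ and $d\nu=\nu_0\,dx/(1+x^2)$. Integrating (3.8) and (2.4) gives the solution in the form used in [14],

$$xh=\frac{x^3}3+(1-2b)x-\sqrt3\,g\mu+\frac{p(2c+p)}{x}-\frac{p^2}{3x^3}+(p-b)^2\arctan x,$$

$$a=a_0+\sqrt3\,gq\Big[\frac{p}{3x^3}-\frac{c+p}{x}+(b-p)\arctan x\Big],$$

with $a(r_0)=0$.

That paper takes $M_{\rm FL}=\omega s\mu/32\pi$ and $\Phi_0=a_0$. Since $\arctan x\to\pi/2$ at infinity, these differ from the mass (2.9) and from the potential difference:

$$2M_{\rm FL}=2M+\frac\pi2\nu_0\,p(p-2b),\qquad Q\Phi_0=Q\Phi+\pi\nu_0\,p(p-b). \tag{3.15}$$

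The difference $M_{\rm FL}-M$ depends on the charge, so it is not a choice of the zero of energy. Reference [13] writes the solution with $\arctan(1/x)$ and does not have this shift.

Define

$$I_1(x)=\int_0^x\frac{(y^2+c)^2}{1+y^2}dy=\frac{x^3}3+(1-2b)x+b^2\arctan x,$$

$$I_2(x)=\int_x^\infty\frac{dy}{y^4(1+y^2)}=\frac1{3x^3}-\frac1x+\frac\pi2-\arctan x .$$

The derivative of $I_1+p^2I_2$ is $(A^2-B^2)/W$. By (3.9),

$$\mathcal C=\nu_0\big[I_1+p^2I_2\big]_{x_*}=\nu_0\min_{x>0}\big[I_1+p^2I_2\big].$$

The constant in (1.3), given in eq. (3.18) of [14], is $\mathcal C_1=\mathcal C-\frac\pi2\nu_0p^2$. So our growth rate agrees with theirs, and

$$Q\Phi_0+\mathcal C_1=2M_{\rm FL}-\dot{\mathcal I}=Q\Phi+\nu_0\min_{x>0}\Big[I_1+p^2\Big(I_2+\frac\pi2\Big)-\pi bp\Big]. \tag{3.16}$$

The term $Q\Phi$ is positive and tends to zero as $r_0\to\infty$. Hence (3.16) is positive for all $q\neq0$ and $r_0>r_*$ if and only if the bracket is non-negative for all $x,p>0$. This is automatic for $b\le0$. For $0<b<1$, minimizing over $p$ gives the criterion

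$$4I_1(x)\Big(I_2(x)+\frac\pi2\Big)\ge\pi^2b^2\qquad\text{for all }x>0. \tag{3.17}$$

As $b$ increases, the left side decreases and the right side increases, and both are continuous in $b$. Since $\beta\gamma/\kappa=4b/(1-b)$ is increasing, there is a number $\lambda_c$ such that the conjectured inequality holds exactly when $\beta\gamma/\kappa\le\lambda_c$. We now locate it.

First take $\beta\gamma=3\kappa$, so that $b=3/7$ and $c=4/7$. We have

$$\frac{(y^2+c)^2}{1+y^2}\ge c^2+c(2-c)y^2,$$

because the difference is $b^2y^4/(1+y^2)$. Therefore

$$I_1\ge c^2x\Big(1+\frac56x^2\Big)\ge c^2x\max\Big\{1,\frac56(1+x^2)\Big\}.$$

Since $y^2/(1+y^2)$ is increasing, we also have $I_2\ge1/[5x^3(1+x^2)]$. The inequality of arithmetic and geometric means now gives

$$I_1\Big(I_2+\frac\pi2\Big)\ge c^2\Big(\frac1{6x^2}+\frac{\pi x}2\Big)\ge3c^2\Big(\frac{\pi^2}{96}\Big)^{1/3}>\frac{9\pi^2}{64}c^2=\frac{\pi^2b^2}{4}.$$

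The strict inequality is equivalent to $\pi^4<8192/81$, which is true. So (3.17) holds.

Next take

$$\kappa=g=1,\qquad\beta\gamma=4,\qquad q^2=\frac{40}{27},\qquad r_0\ge9. \tag{3.18}$$

Then $b=c=1/2$, $p=5/18$ and $x_*=1/\sqrt3$, so the singularity $r_*=1/3$ is inside the horizon. At $x_*$ we have $I_1=\sqrt3/27+\pi/24$ and $I_2=\pi/3$. The bracket in (3.16) equals $(9\sqrt3-8\pi)/243$. Since $A-B<W$, equation (3.9) gives $Q\Phi<2\nu_0p/x_0\le5\sqrt3\,\nu_0/243$. Consequently

$$Q\Phi_0+\mathcal C_1<\frac{14\sqrt3-8\pi}{243}\,\nu_0<0. \tag{3.19}$$

The black holes (3.18) have $\dot{\mathcal I}>2M_{\rm FL}$. We conclude that

$$\boxed{\;Q\Phi_0+\mathcal C_1>0\ \text{ for all }q\neq0,\ r_0>r_*\iff\beta\gamma\le\lambda_c\,\kappa,\qquad 3\le\lambda_c<4,\;} \tag{3.20}$$

with $\lambda_c$ determined by (3.17). The plots in [14] have $\beta\gamma\le\kappa$, which explains why they show no violation. The black holes (3.18) still satisfy $\dot{\mathcal I}<2M-Q\Phi$ with the mass (2.9).

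## 4 Conclusions

We have computed the late-time action growth of static AdS black holes in the Horndeski theories (2.1), in all dimensions $D\ge4$. Neutral black holes whose singularity is at the origin give $2M$. Charged black holes give the difference of $2m-Q\phi$ between the event horizon and the inner end of the black hole, whether that end is a horizon or a singularity. Under condition (3.3) the rate is at most $2M-Q\Phi$, and the example (3.6) shows that the condition cannot simply be dropped.

For the Einstein-tensor coupling we proved the optimal bound (1.5), which includes the charged spherical case left open in [14]. The inequality conjectured there is true for $\beta\gamma\le\lambda_c\kappa$ and false beyond. The failure comes from the choice of mass parameter and disappears when the Hamiltonian mass is used. With the fixed-charge action, these black holes saturate the Lloyd bound at every temperature, with energy measured from $M_*$.

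Our results concern late times. At finite times the bound is exceeded already in Einstein gravity [17], and the rate depends on the choice of null boundary terms. Like [14], we have defined the patch by the light cones of the metric, and we have not addressed stability, which is problematic when $Y$ is nonzero on the horizon [22]. It would be interesting to know how the concavity condition (3.5) is related to the conditions for stable and causal propagation.

## A Null boundary terms

Consider configurations

$$ds^2=-2e^\sigma du\,dv+r^2d\Omega^2_{n,\epsilon},$$

in which all fields depend on $u$ and $v$. Every metric with this symmetry can be put in this form, with its null boundaries at constant $u$ or $v$. We work where $\chi_u\chi_v\ne0$, and write

$$G=G_4,\qquad\rho=r^n,\qquad\xi=\ln|\chi_u|,\qquad\eta=\ln|\chi_v|,\qquad y=\xi+\eta-\sigma=\ln|Y/2| .$$

Call a term *admissible* if it contains no derivatives of $\sigma$, and contains second derivatives only linearly, through $\rho_{uv}$ or $\chi_{uv}$. For such a term $f\psi_{uv}$, the identity

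$$f\,\delta\psi_{uv}=(f\,\delta\psi_v)_u-(f_u\,\delta\psi)_v+f_{uv}\,\delta\psi$$

shows that its variation leaves on the boundary only $\delta\rho$, $\delta\chi$ and their tangential derivatives. Admissible terms therefore need no boundary term. Neither does the Maxwell term, when the tangential potential is fixed.

In the reduction of $\sqrt{-g}\,L$, the remaining terms are admissible except for the purely two-dimensional part

$$\mathcal T=e^\sigma\rho\Big\{GR^{(2)}-2G_Y\big[(\Box^{(2)}\chi)^2-\chi_{;ab}\chi^{;ab}\big]\Big\}.$$

We have

$$R^{(2)}=2e^{-\sigma}\sigma_{uv},\qquad\chi_{;uu}=\chi_u(y-\eta)_u,\qquad\chi_{;vv}=\chi_v(y-\xi)_v,\qquad\chi_{uv}=\chi_u\xi_v=\chi_v\eta_u .$$

These give

$$\mathcal T=2\rho\,\big(G\sigma_{uv}+G_u\xi_v+G_v\eta_u-G_uy_v\big).$$

With $d\Gamma=y\,dG$, expanding the derivatives verifies the identity

$$\begin{aligned}\mathcal T={}&2\big[\rho(G\sigma-\Gamma)\big]_{uv}-2\big[(\sigma-\eta)(\rho G)_v\big]_u-2\big[(\sigma-\xi)(\rho G)_u\big]_v\\&-2G(\rho_u\xi_v+\rho_v\eta_u)-2(yG-\Gamma)\rho_{uv}.\end{aligned} \tag{A.1}$$

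The second line is admissible. A Dirichlet action is thus obtained by subtracting the integral of the first line.

The affine generators $\ell=-\nabla u$ and $\bar\ell=-\nabla v$ satisfy

$$\sigma=-\ln|\ell\cdot\bar\ell|,\qquad\sigma-\eta=-\ln|\ell\cdot\nabla\chi|,\qquad\sigma-\xi=-\ln|\bar\ell\cdot\nabla\chi| .$$

Integrating the first line of (A.1) over a null rectangle and reversing its sign gives (2.7), with the null integrals directed to the future. The sum is invariant under rescaling of the generators. On the black hole solutions the logarithms are integrable across the horizon, so (2.7) is well defined there. For constant $G_4$ the joint term reduces to that of [2].
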